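\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Prof}{\mathrm{Prof}}
\newcommand{\ProFib}{\mathrm{ProFib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\To}{\Rightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title{Profibred bicategories and higher categories}
\author{Claude}
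\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Grothendieck construction from fibrations to \emph{profibrations}, which need not have cartesian lifts in any dimension. We do this for bicategories and for $(\infty,n)$-categories with $n\le\omega$. Profibrations over $B$ correspond to functors from $B$ into a flagged higher category of profunctors, and no larger class of functors admits a Grothendieck construction. In dimension two, profibrations form the largest class that admits one and contains the fibrations; in higher dimensions there is no largest such class. We also prove a Conduch\'e criterion in every dimension, and show that for $n\ge2$ no flagged higher category classifies the exponentiable functors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Grothendieck construction identifies fibrations over a category $B$ with pseudo-functors $B^\op\to\mathrm{Cat}$. Building on work of Hermida \cite{hermida} and Bakovi\'c \cite{bakovic}, Buckley \cite{buckley} proved that fibrations over a bicategory $B$ are triequivalent to trihomomorphisms $B^{\mathrm{coop}}\to\mathrm{Bicat}$. This theorem was extended to $(\infty,2)$-categories by Abell\'an and Stern \cite{AS}, to $(\infty,n)$-categories by Nuiten \cite{nuiten} (see also \cite{MRR}), and to $(\infty,\omega)$-categories by Loubaton \cite{loubaton} and by Gepner and Heine \cite{GHe}. All of these results assume that cells have cartesian or cocartesian lifts.

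In dimension one that assumption can be weakened. Giraud \cite{giraud} and Conduch\'e \cite{conduche} characterised the exponentiable functors, and by work of B\'enabou these correspond to pseudo-functors into profunctors \cite{street}. Ayala and Francis \cite{AF} proved the analogue for $(\infty,1)$-categories, and Blom \cite{blom} treats the version with lax functors. In the introduction of \cite{AF} it is asked what the $(\infty,n)$-categorical counterparts of exponentiable fibrations are, and whether flagged $(\infty,n)$-categories classify them. Two sources of exponentiable functors are known in higher dimensions: functors into a cell \cite{BSP}, and fibrations \cite{loubaton, GHe}. Gepner and Heine also show that an exponentiable functor is a fibration as soon as it is one over each cell.

Our aim is to find how far the Grothendieck construction extends, for bicategories and in every higher dimension. We replace each of the three axioms for a fibration by a condition that does not mention cartesian lifts, and call the resulting functors \emph{profibrations}. The main result (Theorem \ref{thm:main}) is an equivalence
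$$\el\colon[B,\Prof_n]\longrightarrow\ProFib(B)$$
for every $n\le\omega$. The objects of $\Prof_n$ are $n$-categories, its 1-cells are profunctors with values in $(n-1)$-categories, and its higher cells are families of cells of $\Prof_{n-1}$. Fibrations are the profibrations for which all of these profunctors are representable. For $n=1$ this is the theorem of Ayala and Francis.

The result is optimal: no strictly larger class of functors admits a Grothendieck construction, whatever the target (Theorem \ref{thm:max}). For bicategories and $(\infty,2)$-categories, \emph{every} class that admits one and contains the fibrations consists of profibrations. This stronger statement is false for all $n\ge3$ (Theorem \ref{thm:nolargest}). We also characterise the exponentiable functors in all dimensions (Theorem \ref{thm:conduche}). For $n\ge2$ they form a strictly larger class than the profibrations, and so they have no classifying object. Thus the question of Ayala and Francis has a negative answer for exponentiable functors and a positive answer for profibrations.

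Subsection 1.1 fixes notation and states the results that we use from the literature. In section 2 we compute some colimits of collages (2.1) and prove the Conduch\'e criterion (2.2).

In section 3 we define exact squares and profibrations (3.1). Subsection 3.2 contains the central step: profibrations are closed under colimits along exact maps. The Grothendieck construction follows in subsection 3.3, and examples in subsection 3.4.

In section 4 we say what it means for a class to admit a Grothendieck construction (4.1), prove maximality (4.2), and construct a competing class in dimensions three and above (4.3).

\subsection{Standard notation}

We use the language of $\infty$-categories \cite{HTT}, so fibres, pullbacks and colimits are always homotopy invariant. Let $0\le n\le\omega$ and put $\omega-1=\omega$. An \emph{$n$-category} is an object of $\C_n$, and this symbol has two readings. In the \emph{homotopical setting} $\C_n$ is the $\infty$-category of small $(\infty,n)$-categories, and $\C_\omega$ is the limit of the others along the core functors. In the \emph{ordinary setting} $n\le2$, and $\C_0$, $\C_1$, $\C_2$ are the $\infty$-categories of sets, categories and bicategories; see \cite{campbell} for the last of these. Every argument applies to both settings, with colimits formed in the chosen one.

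The terminal object is $1$. For $U\in\C_{n-1}$, the suspension $\Sigma U$ has objects $0$ and $1$ and hom $U$ from $0$ to $1$. The \emph{cells} are $D_k=\Sigma^k1$, and $[1]=D_1$. The category $\Theta_0$ is terminal. The objects of $\Theta_n$ are the wedges $\theta=\Sigma U_1\vee\dots\vee\Sigma U_m$ with $m\ge0$ and $U_i\in\Theta_{n-1}$, and $\Theta_\omega$ is the union of the others. For $a\le c$ we have $\theta(a,c)=U_{a+1}\times\dots\times U_c$. Each $\theta$ is the colimit in $\C_n$ of its \emph{generating cells} $c\subseteq\theta$. These are the objects of $\theta$ and the suspensions of the generating cells of the $U_i$.

A \emph{$d$-shape}, for finite $d\le n$, is a finite product of objects of $\Theta_d$. The only $0$-shape is $1$, and the non-empty homs of a $d$-shape are $(d-1)$-shapes. Since $\Theta_d$ is reflective in $\Theta_n$, the inclusion $\Theta_d/K\subseteq\Theta_n/K$ is a right adjoint, hence cofinal, for every $d$-shape $K$.

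We use Rezk's presentation \cite{rezk}; for $n=\omega$ see \cite{loubaton}. Extend $\Sigma$ to a colimit-preserving functor from presheaves of spaces on $\Theta_{n-1}$ to presheaves on $\Theta_n$ under $1\sqcup1$. Then $\C_n$ is a localisation of presheaves on $\Theta_n$, the localisation functor $L$ preserves finite products, and it is generated by the iterated suspensions of
\begin{enumerate}
\item[(a)] the maps $\Sigma U_1\vee\dots\vee\Sigma U_m\to\theta$, where the wedge is formed in presheaves; and
\item[(b)] certain maps with codomain $1$, which impose completeness and, in the ordinary setting, truncation.
\end{enumerate}
We call all of these maps \emph{generators}. Each has a representable codomain. Hence a presheaf over $B\in\C_n$ is local exactly when its pullback to every $\theta\to B$ is local, and descent for presheaves gives
\begin{equation}\label{eq:local}
\C_n/B\;\simeq\;\lim_{\theta\to B}\C_n/\theta .
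\end{equation}
The inverse sends a compatible family to its colimit. A property of functors into $B$ is \emph{local} if it holds exactly when it holds after pullback to every $\theta\to B$.

For $n\ge1$, $n$-categories are $\C_{n-1}$-enriched $\infty$-categories \cite{GHa, haugseng}, and we use enriched category theory as in \cite{hinich, heine, heine2}. A \emph{module}, or profunctor, from $A$ to $A'$ is an enriched functor $A^\op\times A'\to\C_{n-1}$. These form an $\infty$-category $\Mod(A,A')$ with pointwise colimits, and $\Mod(A,-)$ sends colimits to limits. If $M$ is covariant and $N$ is contravariant on $A$, then $M\otimes_AN$ is the colimit of the bar construction
\begin{equation}\label{eq:bar}
[q]\longmapsto\colim_{a_0,\dots,a_q}M(a_0)\times A(a_0,a_1)\times\dots\times A(a_{q-1},a_q)\times N(a_q),
\end{equation}
where each $a_i$ runs over the space of objects of $A$. This tensor product is associative, preserves colimits in each variable, commutes with external products, and satisfies the Yoneda formulas $M\otimes_AA(-,a)\simeq M(a)$ and $A(a,-)\otimes_AN\simeq N(a)$. Restriction of presheaves along $f\colon A\to Z$ has the left adjoint $(f_!N)(z)=Z(z,f-)\otimes_AN$.

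A functor $X\to[1]$ determines a module $X(-,-)$ from the fibre $X_0$ to the fibre $X_1$, and we call $X$ the \emph{collage} of that module. By Hinich \cite[\S8]{hinich}, this exhibits $\C_n/[1]\to\C_n\times\C_n$ as the cartesian fibration classified by $\Mod(-,-)$. The ordinary case follows by restricting to full subcategories. Consequently a functor into $\Sigma U$ is the collage of a \emph{module over $U$}, meaning a module with a map to the constant module at $U$.

The coprojections into a colimit of $n$-categories are jointly surjective on objects, always meaning up to equivalence. Also, every 1-cell of the colimit is a composite of equivalences and images of 1-cells. Both facts hold because the cocone factors through the sub-$n$-category so described.

Suppose $P\colon E\to B$ is a functor. We write $E_K$ for its pullback along $K\to B$ and $E_b$ for its fibre at $b$. Its \emph{homs} are the functors $P_{xy}\colon E(x,y)\to B(Px,Py)$. Its \emph{iterated homs} are $P$, its homs, their homs, and so on. Given $u\colon U\to B(a,b)$, let $E_u$ be the module over $U$ with collage $E_{\Sigma U}$, so that
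$$E_u(x,y)=U\times_{B(a,b)}E(x,y)\qquad(x\in E_a,\ y\in E_b).$$
The case $U=1$ defines $E_f$ for a 1-cell $f$. Given also $w\colon W\to B(b,c)$, composition in $B$ gives $wu\colon U\times W\to B(a,c)$, and composition in $E$ gives
$$\kappa_{u,w}\colon E_u\otimes_{E_b}E_w\longrightarrow E_{wu}.$$

A 1-cell $x\to y$ of $E$ is \emph{cartesian} if it induces equivalences $E(z,x)\simeq B(Pz,Px)\times_{B(Pz,Py)}E(z,y)$ for all $z$. A higher cell is cartesian if it is a cartesian 1-cell for an iterated hom. We call $P$ a \emph{fibration} if every 1-cell $b\to Py$ has a cartesian lift at $y$, the homs of $P$ are fibrations, and the composition functors of $E$ preserve cartesian cells. For $n=0$ every map is a fibration, and for $n=\omega$ the first and last conditions are imposed on all iterated homs. For bicategories this is the invariant form of the definition in \cite{buckley}. In the homotopical setting, the functor sending $B$ to the space of fibrations over $B$ is represented by a large $n$-category, a dual of the $n$-category of $n$-categories \cite{nuiten, loubaton, GHe}. Those papers use variances that differ from ours by reversing cells. Our proofs use this result only in subsection 4.3.

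\section{Exponentiable Functors}

A functor $P\colon E\to B$ is \emph{exponentiable} if pullback along $P$ preserves colimits; equivalently, it has a right adjoint. We characterise these functors in terms of the maps $\kappa$.

\subsection{Properties of collages}

\begin{Prop}\label{prop:collage}
Let $n\ge1$.
\begin{enumerate}
\item The functors $X\mapsto X_0$ and $X\mapsto X_1$ on $\C_n/[1]$ preserve colimits.
\item Taking collages sends colimits in $\Mod(A,A')$ to colimits under $A\sqcup A'$.
\item For $X\to[1]$ and $f\colon X_0\to A$, the pushout $A\sqcup_{X_0}X$ is the collage of the module $(a,x')\mapsto A(a,f-)\otimes_{X_0}X(-,x')$ from $A$ to $X_1$.
\end{enumerate}
\end{Prop}
\begin{proof}
The functor $X\mapsto(X_0,X_1)$ has a right adjoint given by terminal modules, which proves (1). Apply Hinich's theorem to maps $X\to Z\times[1]$ over $[1]$. It shows that the space of functors $X\to Z$ with given restrictions $g_0$, $g_1$ to the fibres is
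\begin{equation}\label{eq:maps}
\Map_{\Mod(X_0,X_1)}\bigl(X(-,-),\,Z(g_0-,g_1-)\bigr).
\end{equation}
This gives (2). Together with the adjunction between $f_!$ and restriction it gives (3).
\end{proof}

Here is the case of (3) that we use most. Let $\theta=\theta'\vee\theta''$ be a wedge at the object $b$, and let $X'\to\theta'$ and $X''\to\theta''$ have the same fibre $J$ over $b$. View $X''$ as a collage with first fibre $J$. Then $X=X'\sqcup_JX''$ restricts to $X'$ and $X''$, and
\begin{equation}\label{eq:wedge}
X(x,z)\simeq X'(x,-)\otimes_JX''(-,z)\qquad(x\in X',\ z\in X'').
\end{equation}

\begin{Prop}\label{prop:coproj}
Suppose that $(X^i)$ is a small diagram in $\C_n/[1]$, and that every transition map $F\colon X^i\to X^j$ induces equivalences
$$(F_0)_!\,X^i(-,x')\simeq X^j(-,Fx')\qquad(x'\in X^i_1)$$
of presheaves on $X^j_0$. Then the coprojections into $Y=\colim X^i$ have the same property.
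\end{Prop}
\begin{proof}
Put $A=Y_0$ and $\bar X^i=A\sqcup_{X^i_0}X^i$. By Proposition \ref{prop:collage}(1) we have $A=\colim X^i_0$, so $Y$ is the colimit of the $\bar X^i$ under $A$. By Proposition \ref{prop:collage}(3) and the hypothesis, each transition map exhibits the module of $\bar X^i$ as the restriction of the module of $\bar X^j$. These modules therefore form an object of
$$\lim_i\Mod(A,X^i_1)\simeq\Mod(A,Y_1).$$
Let $\bar Y$ be the collage of the resulting module. It receives a cocone from the $\bar X^i$ under $A$. This is a colimit cocone by \eqref{eq:maps}, since $Y_1=\colim X^i_1$ and mapping spaces in the displayed limit are limits of mapping spaces. Thus $Y\simeq\bar Y$, and the module of $Y$ restricts to that of $\bar X^i$, as required.
\end{proof}

\subsection{The Conduch\'e criterion}

As in the one-dimensional proof of \cite{AF}, we test exponentiability on generators. For $k<i,j$ let $D_i\sqcup_{D_k}D_j\in\Theta_n$ be obtained by identifying the $k$-target of $D_i$ with the $k$-source of $D_j$.

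\begin{Thm}\label{thm:conduche}
For a functor $P\colon E\to B$ of $n$-categories the following are equivalent.
\begin{enumerate}
\item $P$ is exponentiable.
\item For every iterated hom of $P$, all the maps $\kappa_{u,w}$ are equivalences.
\item For every iterated hom of $P$, $\kappa_{u,w}$ is an equivalence when the domains of $u$ and $w$ are cells.
\item Pullback along $P$ preserves every pushout $D_i\sqcup_{D_k}D_j$ over $B$.
\end{enumerate}
Exponentiability is local, and the homs of an exponentiable functor are exponentiable.
\end{Thm}
\begin{proof}
For a presheaf $S$ over $B$ put $\Phi_P(S)=L(S\times_BE)$. This functor preserves colimits and agrees with pullback on $\C_n/B$. So $P$ is exponentiable if and only if $\Phi_P$ inverts the generators over $B$. Since these have representable codomains, exponentiability is local. Generators of type (b) are always inverted, because $L$ preserves products.

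Consider a map $\Sigma S\to B$ with endpoints $a$ and $b$. Write $S$ as a colimit of representables and apply Proposition \ref{prop:collage}(2). We find that $\Phi_P(\Sigma S)$ is the collage of a module from $E_a$ to $E_b$ with values $\Phi_{P_{xy}}(S)$. Hence $\Phi_P$ inverts a map $\Sigma s$ if and only if $\Phi_{P_{xy}}$ inverts $s$ for all $x\in E_a$ and $y\in E_b$. It follows that $P$ is exponentiable if and only if $\Phi_Q$ inverts the maps of type (a) for every iterated hom $Q$ of $P$. In particular, exponentiability passes to homs.

By Proposition \ref{prop:collage}(3), $\kappa_{u,w}$ is an equivalence exactly when pullback preserves the pushout $\Sigma U\vee\Sigma W$. So (1) implies (2). With the previous paragraph this also shows that (3) is equivalent to (4), since the pushouts in (4) are the iterated suspensions of wedges of two cells. Clearly (2) implies (3).

Assume (2), and let $\theta'\vee\theta''\to B$ be a wedge at $b$. The comparison $E_{\theta'}\sqcup_{E_b}E_{\theta''}\to E_{\theta'\vee\theta''}$ is an equivalence over $\theta'$ and over $\theta''$. By \eqref{eq:wedge} it is given by maps $\kappa$ on the remaining homs, so it is an equivalence. By induction on the length of the wedge, $\Phi_P$ inverts the maps of type (a). The same holds for iterated homs, which gives (1).

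Finally assume (3). This condition is stable under pullback, so by locality it suffices to prove (1) when $B$ is a $d$-shape. We use induction on $d$, for all $n$ at once. For $d=0$ the claim is that $\C_n$ is cartesian closed. For $d>0$ the homs of $P$ are exponentiable by induction, so they satisfy (2). It also follows that the domain and codomain of $\kappa_{u,w}$ preserve colimits in each of $u$ and $w$. Cells generate $\C_{n-1}$ under colimits, so every $\kappa_{u,w}$ is an equivalence. Thus (2) holds, and with it (1).
\end{proof}

\section{Profibred Higher Categories}

We now define profibrations and classify them. Exact squares play the part that cartesian functors play for fibrations.

\subsection{Definitions and properties of exact squares}

By a \emph{square} $F\colon X\to Y$ over $\phi\colon K\to K'$ we mean a morphism from $X\to K$ to $Y\to K'$ in the arrow category of $\C_n$. When $\phi$ is the identity we call $F$ a \emph{map over $K$}. The homs of a square are again squares. For a 1-cell $u\colon k\to k'$ of $K$ and an object $x'\in X_{k'}$, composition in $Y$ gives a map of presheaves on $Y_{\phi k}$,
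$$\beta_u\colon F_!\,X_u(-,x')\longrightarrow Y_{\phi u}(-,Fx').$$
Here $F_!$ is taken along $X_k\to Y_{\phi k}$.

\begin{Defn}
A square is \emph{exact} if all the maps $\beta$ are equivalences, for the square itself and for all of its iterated homs. For $n=0$ every square is exact.
\end{Defn}

For $n=1$ this is a family of Beck--Chevalley conditions of the kind studied by Guitart \cite{guitart}, whose terminology we borrow. To show that all the squares of some kind are exact, it is enough to check their maps $\beta$ and to show that their homs are of the same kind. We use this without further comment.

\begin{Defn}\label{def:pro}
A functor $P\colon E\to B$ of $n$-categories is a \emph{profibration} if
\begin{enumerate}
\item[(P1)] $\kappa_{f,g}\colon E_f\otimes_{E_b}E_g\to E_{gf}$ is an equivalence for all 1-cells $f\colon a\to b$ and $g\colon b\to c$;
\item[(P2)] the homs of $P$ are profibrations; and
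\item[(P3)] each composition functor $E(x,y)\times E(y,z)\to E(x,z)$ is exact, as a square over composition in $B$.
\end{enumerate}
For $n=0$ every map is a profibration. For $n=\omega$ we impose (P1) and (P3) on all iterated homs.
\end{Defn}

\begin{Rk}
For bicategories, (P1) concerns a pseudo-coend of categories, and (P2) says that $P$ is locally a Conduch\'e functor. The lifts of a 2-cell of $B$ with a given codomain form a category, and (P3) says that horizontal composition induces final functors between these categories of lifts. A cartesian lift is a terminal object of such a category. So (P3) extends Buckley's axiom that cartesian 2-cells are closed under horizontal composition.
\end{Rk}

\begin{Prop}\label{prop:basic}
The following hold for every $n$.
\begin{enumerate}
\item Exact squares are closed under composition and finite products. Pullback squares are exact, and so are squares with $K=1$. If $G$ is a pullback square and $GF$ is exact, then $F$ is exact.
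\item Profibrations are closed under pullback and finite products, and every functor to $1$ is a profibration.
\item Being a profibration is a local property, and so is being an exact map.
\end{enumerate}
\end{Prop}
\begin{proof}
Each situation in (1) is inherited by homs. The map $\beta$ for $GF$ is the composite of $G_!\beta$ for $F$ with $\beta$ for $G$. The map $\beta$ for a product is the external product of the maps $\beta$. Pullback does not change the fibres or the modules $X_u$. At an identity 1-cell, $\beta$ is an equivalence by the Yoneda formula. This proves (1). The same observations give (P1) for the functors in (2), and (P3) follows from (1).

Both properties in (3) are stable under pullback, by (1) and (2). Conversely, each map $\kappa$ or $\beta$ that occurs in Definition \ref{def:pro} belongs to a pair of composable cells of $B$, that is, to a functor $D_j\sqcup_{D_k}D_j\to B$. It is unchanged by pullback along that functor. Likewise each map $\beta$ for a map over $K$ belongs to one cell of $K$.
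\end{proof}

\begin{Prop}\label{prop:conservative}
An exact map $F\colon X\to Y$ over $K$ that is an equivalence on every fibre is an equivalence.
\end{Prop}
\begin{proof}
It is an equivalence on spaces of objects. Since it is an equivalence on fibres, the invertibility of $\beta_u$ says that $X_u(x,x')\simeq Y_u(Fx,Fx')$. So the homs of $F$ satisfy the same hypothesis. By induction on $j$, $F$ is an equivalence on spaces of $j$-cells for all $j$.
\end{proof}

\begin{Prop}[Cancellation]\label{prop:cancel}
Suppose that $G\colon Y\to Z$ is a square between profibrations, where $Y$ lies over $K$. Suppose that $F^i\colon X^i\to Y$ are exact maps over $K$ which are jointly surjective on objects. If every $GF^i$ is exact then $G$ is exact.
\end{Prop}
\begin{proof}
Let $y'\in Y_{k'}$. We may assume that $y'=Fx'$, where $F\colon X\to Y$ is one of the $F^i$. For $u\colon k\to k'$ we have $Y_u(-,y')\simeq F_!X_u(-,x')$. This identifies $\beta_u$ for $G$ at $y'$ with $\beta_u$ for $GF$ at $x'$, so it is an equivalence.

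Now fix $y\in Y_k$ and consider the maps over $K(k,k')$
$$c_x\colon Y_k(y,Fx)\times X(x,x')\longrightarrow Y(y,y'),\qquad x\in X_k .$$
Each is a product of exact squares followed by composition in $Y$, so it is exact. They are jointly surjective on objects, because each fibre $Y_u(y,y')$ is the tensor product $Y_k(y,F-)\otimes_{X_k}X_u(-,x')$. The composite $G_{yy'}c_x$ is the product of a square with base $1$ and the square $(GF)_{xx'}$, followed by composition in $Z$. So it is exact too. Thus the homs of $G$ satisfy the hypothesis of the proposition.
\end{proof}

\begin{Defn}
A module $M$ from $A$ to $A'$ over $U$ is \emph{regular} if each $M(x,y)\to U$ is a profibration and the 1-cells of $A$ and of $A'$ act by exact maps.
\end{Defn}

\begin{Prop}\label{prop:regular}
A functor $X\to\Sigma U$ is a profibration if and only if its module is regular.
\end{Prop}
\begin{proof}
Condition (P1) is a Yoneda formula, since one of any two composable 1-cells of $\Sigma U$ is an identity. Condition (P2) says that the values of the module $M$ are profibrations. Condition (P3) says that the actions
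$$X_0(x',x)\times M(x,y)\to M(x',y)\qquad\text{and}\qquad M(x,y)\times X_1(y,y')\to M(x,y')$$
are exact. So it suffices to show the following. Let $F\colon Y\times T\to Z$ be a map over $U$, where $T$ lies over $1$ and $Z$ is a profibration. Then $F$ is exact if and only if $F(-,t)$ is exact for each object $t$.

One direction is Proposition \ref{prop:basic}(1). For the other, $Y_u(-,y')\times T(-,t)$ is the left Kan extension of $Y_u(-,y')$ along $y\mapsto(y,t)$. So the maps $\beta$ for $F$ are those for the $F(-,t)$. The hom of $F$ from $(y,t)$ to $(y',t')$ is the product of a hom of $F(-,t)$ and a hom of $F(y',-)$, followed by composition in $Z$. All three of these squares are exact.
\end{proof}

In particular, all the modules $E_u$ of a profibration are regular.

\begin{Prop}\label{prop:fib}
A functor is a fibration if and only if it is a profibration and, for each of its iterated homs $E\to B$, the presheaves $E_f(-,y)$ are representable for all 1-cells $f$. A square between fibrations is exact if and only if it preserves cartesian cells.
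\end{Prop}
\begin{proof}
A cartesian lift $\bar f\colon f^*y\to y$ represents $E_f(-,y)$. Consider a square $F$ between functors whose iterated homs all have cartesian lifts. Then $\beta_f$ is the map out of a representable presheaf determined by $F\bar f$. It is an equivalence exactly when $F\bar f$ is cartesian. So such a square is exact if and only if it preserves cartesian cells. This proves the second statement. It also identifies (P3) with the last axiom for a fibration whenever the lifts exist.

Suppose now that $f\colon a\to b$ and that $\bar f\colon f^*y\to y$ represents $E_f(-,y)$. Composition with $\bar f$ gives maps
$$E(x,f^*y)\longrightarrow B(Px,a)\times_{B(Px,b)}E(x,y)$$
over $B(Px,a)$. By the Yoneda formula their fibres are the components of the $\kappa_{e,f}$. If $\bar f$ is cartesian then these are equivalences, so fibrations satisfy (P1). Conversely, for a profibration the displayed map is exact by (P3) and an equivalence on fibres by (P1). Then $\bar f$ is cartesian by Proposition \ref{prop:conservative}.
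\end{proof}

\subsection{Colimits of profibrations}

Composites in $\Prof_n$ are tensor products, so we must control colimits. Write $H(d)$ for the following statement, taken for all $n\ge d$.
\begin{quote}
Let $K$ be a $d$-shape, and let $(X^i)$ be a small diagram of profibrations over $K$ and exact maps, with colimit $Y$ in $\C_n/K$. Then $Y$ is a profibration, the coprojections are exact, and $Y_k\simeq\colim X^i_k$ for each object $k$.
\end{quote}
The statement $H(0)$ follows from Proposition \ref{prop:basic}. We draw two consequences of $H(d-1)$ and use them to prove $H(d)$.

\begin{Prop}\label{prop:tensor}
Assume $H(d-1)$. Let $M$ be a covariant and $N$ a contravariant regular module on an $n$-category $A$, over $(d-1)$-shapes $U$ and $W$ respectively.
\begin{enumerate}
\item $M\otimes_AN\to U\times W$ is a profibration whose fibre at $(u,w)$ is $M_u\otimes_AN_w$. The maps $M(a)\times N(a)\to M\otimes_AN$ are exact and jointly surjective on objects.
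\item Let $G\colon M\otimes_AN\to Z$ be a map to a profibration over $U\times W$. Suppose that its restrictions to the $M(a)\times N(a)$ are exact, and that each $M_u\otimes_AN_w\to Z_{(u,w)}$ is an equivalence. Then $G$ is an equivalence.
\end{enumerate}
\end{Prop}
\begin{proof}
The products in \eqref{eq:bar} are profibrations over $U\times W$. Equivalences are exact, so $H(d-1)$ applies to the colimit over $a_0,\dots,a_q$. Thus each term of the bar construction is a profibration with exact coprojections. On one of the products, a face or degeneracy map is induced by an action on $M$ or $N$, or by a composition or unit of $A$. It is exact by Propositions \ref{prop:regular} and \ref{prop:basic}. By cancellation, all the simplicial operators are exact. A second application of $H(d-1)$ gives (1). In (2), $G$ is exact by cancellation, and so it is an equivalence by Proposition \ref{prop:conservative}.
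\end{proof}

\begin{Prop}\label{prop:wedge}
Assume $H(d-1)$. Let $\theta=\theta'\vee\theta''\in\Theta_d$ be a wedge at $b$.
\begin{enumerate}
\item For any profibration, $\kappa_{u,w}$ is an equivalence when the domains of $u$ and $w$ are $(d-1)$-shapes. Hence $X\simeq X_{\theta'}\sqcup_{X_b}X_{\theta''}$ for every profibration $X$ over $\theta$.
\item If $X'\to\theta'$ and $X''\to\theta''$ are profibrations with common fibre $J$ over $b$, then $X=X'\sqcup_JX''$ is a profibration over $\theta$.
\item A map $F\colon X\to Y$ of profibrations over $\theta$ is exact if it is exact over $\theta'$ and over $\theta''$.
\end{enumerate}
\end{Prop}
\begin{proof}
For (1), apply Proposition \ref{prop:tensor}(2) to the components of $\kappa_{u,w}$. Its two hypotheses follow from (P3) and (P1). The last claim then follows from \eqref{eq:wedge}.

In (2) and (3), every condition that involves only $\theta'$ or only $\theta''$ holds by assumption. So we consider objects $x$ over $a$ and $z$ over $c$ with $a<b<c$. Recall that $\theta(a,c)=\theta(a,b)\times\theta(b,c)$.

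For (2), formula \eqref{eq:wedge} and Proposition \ref{prop:tensor}(1) give (P2). They also give (P1) when the middle object is $b$, and they show that the composition maps
\begin{equation}\label{eq:cover}
X(x,y)\times X(y,z)\longrightarrow X(x,z),\qquad y\in J,
\end{equation}
are exact and jointly surjective on objects. It remains to treat a middle object $a'\ne b$. The two cases are symmetric, so suppose that $a'<b$. Any $g\colon a'\to c$ factors as $g''g'$ through $b$, and for $f\colon a\to a'$ we obtain
$$X_f\otimes X_g\simeq X_f\otimes X_{g'}\otimes X_{g''}\simeq X_{g'f}\otimes X_{g''}\simeq X_{gf}.$$
This composite is $\kappa_{f,g}$, which proves (P1). For $x'$ over $a'$, precompose $X(x,x')\times X(x',z)\to X(x,z)$ with the maps \eqref{eq:cover} for $x'$ and $z$. By associativity the results are the composites
$$X(x,x')\times X(x',y)\times X(y,z)\to X(x,y)\times X(y,z)\to X(x,z).$$
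These are exact, so (P3) follows by cancellation.

For (3), part (1) shows that the maps \eqref{eq:cover} are again exact and jointly surjective. Their composites with $F_{xz}$ are $F_{xy}\times F_{yz}$ followed by composition in $Y$. So $F_{xz}$ is exact by cancellation. For $f\colon a\to b$ and $g\colon b\to c$, the map $\beta_{gf}$ is the composite of the equivalences
\begin{align*}
F_!X_{gf}(-,z)&\simeq(F_!X_f)\otimes_{X_b}X_g(-,z)\simeq Y_f(-,F-)\otimes_{X_b}X_g(-,z)\\
&\simeq Y_f\otimes_{Y_b}F_!X_g(-,z)\simeq Y_f\otimes_{Y_b}Y_g(-,Fz)\simeq Y_{gf}(-,Fz).
\end{align*}
These come in turn from (P1), $\beta_f$, the Yoneda formula, $\beta_g$ and (P1).
\end{proof}

\begin{Prop}\label{prop:colimits}
The statement $H(d)$ holds for every $d$. Hence Propositions \ref{prop:tensor} and \ref{prop:wedge} hold unconditionally.
\end{Prop}
\begin{proof}
Assume $H(d-1)$, and let $(X^i)$ and $Y$ be as in $H(d)$.

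First suppose that $K=\Sigma U$ with $U\in\Theta_{d-1}$. The claim about fibres is Proposition \ref{prop:collage}(1). For a transition map $F\colon X^i\to X^j$, the comparison
$$X^j_0(y,F-)\otimes_{X^i_0}X^i(-,x')\longrightarrow X^j(y,Fx')$$
is an equivalence by Proposition \ref{prop:tensor}(2). Indeed, it is exact on each product by (P3) and the exactness of $F_{xx'}$, and on fibres it is given by the maps $\beta$. So Proposition \ref{prop:coproj} applies. For each coprojection $F\colon X\to Y$, and for $y\in Y_0$ and $x'\in X_1$, it gives
$$Y(y,Fx')\simeq Y_0(y,F-)\otimes_{X_0}X(-,x').$$
Now use Proposition \ref{prop:tensor}(1). It shows that $Y(y,Fx')\to U$ is a profibration and that the maps $\beta$ for $F$ are equivalences. It also shows that the maps
$$c_e=F(-)\circ e\colon X(x,x')\longrightarrow Y(y,Fx'),\qquad x\in X_0,\quad e\colon y\to Fx,$$
are exact and jointly surjective on objects. Taking $e$ to be an identity, we see that $F$ is exact.

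Every object of $Y_1$ has the form $Fx'$ for some coprojection, so the values of the module of $Y$ are profibrations. We check that 1-cells act exactly. For a 1-cell $h$ of $Y_0$ we have $h^*c_e\simeq c_{eh}$, so $h^*$ is exact by cancellation. For a 1-cell $h$ of $X_1$ we have $(Fh)_*c_e\simeq c_eh_*$, so $(Fh)_*$ is exact by cancellation. Every 1-cell of $Y_1=\colim X^i_1$ is a composite of equivalences and 1-cells of the form $Fh$. Thus the module is regular, and $Y$ is a profibration by Proposition \ref{prop:regular}.

Second, let $K$ be any object of $\Theta_d$. We use induction on the length of the wedge and write $K=\theta'\vee\theta''$, a wedge at $b$. Each of $\theta'$ and $\theta''$ is a fibre of a functor $K\to[1]$, and $b$ is a fibre of a functor $\theta'\to[1]$. So restriction to each of them preserves colimits. By Proposition \ref{prop:wedge}(1) each $X^i$ is the pushout of its restrictions, and therefore so is $Y$. Parts (2) and (3) of that proposition now give the claim.

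Third, let $K$ be a $d$-shape. For $\theta\to K$ with $\theta\in\Theta_d$, put $Y^\theta=\colim X^i_\theta$. Given $\sigma\to\theta$ in $\Theta_d/K$, consider the comparison $Y^\sigma\to(Y^\theta)_\sigma$. By the second step it is a map of profibrations and an equivalence on fibres, and by cancellation it is exact. So it is an equivalence by Proposition \ref{prop:conservative}. By \eqref{eq:local} and cofinality, the $Y^\theta$ form an object of $\C_n/K$. This object is a colimit of the $X^i$, because it is one in each component. Thus $Y_\theta\simeq Y^\theta$. Every map from an object of $\Theta_n$ to $K$ factors through some such $\theta$, so $H(d)$ follows from Proposition \ref{prop:basic}(3).
\end{proof}

\begin{Cor}\label{cor:exp}
Profibrations are exponentiable.
\end{Cor}
\begin{proof}
Proposition \ref{prop:wedge}(1) gives condition (3) of Theorem \ref{thm:conduche}.
\end{proof}

\subsection{The Grothendieck construction}

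Already for $n=1$ the target of the construction must be flagged, because inequivalent categories can be Morita equivalent \cite{AF}. We also want it to record maps between profibrations.

\begin{Defn}
A \emph{Segal object} is a functor $\K$ from $\Theta_n^\op$ to large $\infty$-categories such that $\K(\theta)\simeq\lim_c\K(c)$, where $c$ runs over the generating cells of $\theta$. For an $n$-category $B$ we put
$$[B,\K]=\lim_{\theta\to B}\K(\theta).$$
\end{Defn}

By \cite{flagged}, the cores of the $\K(\theta)$ form a flagged $(\infty,n)$-category. The objects of $[B,\K]$ are precisely the functors from $B$ into it. For $n=1$ a Segal object is a double $\infty$-category.

\begin{Con}[Higher profunctors]
Let $\ProFib(B)$ be the full subcategory of $\C_n/B$ on the profibrations. Following the method of \cite{AF}, put $\Prof_n(\theta)=\ProFib(\theta)$, with functoriality given by pullback. By Proposition \ref{prop:regular} its cells are as follows.
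\begin{itemize}
\item 0-cells are $n$-categories.
\item 1-cells from $A$ to $A'$ are arbitrary modules $A^\op\times A'\to\C_{n-1}$.
\item $(k+1)$-cells from $A$ to $A'$ are modules whose values are $k$-cells of $\Prof_{n-1}$, and on which the 1-cells of $A$ and $A'$ act by exact maps.
\end{itemize}
In the ordinary setting, the objects of $\Prof_2$ are bicategories and its 1-cells are homomorphisms $A^\op\times A'\to\mathrm{Cat}$. A 2-cell $M\To M'$ is a family of ordinary profunctors from $M(x,y)$ to $M'(x,y)$ on which $A$ and $A'$ act exactly.
\end{Con}

\begin{Prop}\label{prop:segal}
$\Prof_n$ is a Segal object. A map of profibrations over $\theta$ is exact if it is exact over each generating cell.
\end{Prop}
\begin{proof}
Let $X$ and $Y$ be profibrations over $\theta$. By Corollary \ref{cor:exp} we have $X\simeq\colim_cX_c$, and so $\Map_\theta(X,Y)\simeq\lim_c\Map_c(X_c,Y_c)$. Thus the Segal map is fully faithful. We prove essential surjectivity and the claim about exactness together, for all $n$. We use induction on the dimension of $\theta$, and then on its length. The case $\theta=1$ is trivial, and Proposition \ref{prop:wedge} deals with wedges. So let $\theta=\Sigma U$.

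A compatible family consists of $n$-categories $A$, $A'$ and regular modules $M_c$ over the generating cells $c$ of $U$, compatible under pullback. Put $M=\colim_cM_c$, a module over $U$. For fixed $x$ and $y$, the family $M_c(x,y)$ comes by induction from a profibration over $U$. That profibration is exponentiable, so it is the colimit $M(x,y)$. Thus the values of $M$ are profibrations, and $M$ restricts to $M_c$ over $c$. The 1-cells of $A$ and $A'$ act exactly over each $c$, and hence over $U$ by induction. So $M$ is regular, and its collage is the required profibration.

Suppose that $F$ is exact over the generating cells of $\Sigma U$. Every non-identity 1-cell of $\Sigma U$ is a generating cell, so the maps $\beta$ for $F$ are equivalences. Its homs over $U$ are exact by induction, and its other non-empty homs lie over $1$.
\end{proof}

\begin{Rk}[Composition]
The proof describes composition in $\Prof_n$. The composite of two $(k+1)$-cells $M$ and $N$ along an object $A$ is $M\otimes_AN$, pulled back along the diagonal $D_k\to D_k\times D_k$. Composites along higher cells are formed pointwise in $\Prof_{n-1}$.
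\end{Rk}

\begin{Con}[The Grothendieck construction]
For $F\in[B,\Prof_n]$ put
$$\el F=\colim_{\theta\to B}F(\theta\to B),$$
with its projection to $B=\colim\theta$. By \eqref{eq:local}, its pullback to $\theta$ is $F(\theta\to B)$. So its objects are pairs $(a,x)$ with $x\in Fa$. Its 1-cells $(a,x)\to(b,y)$ are pairs $(f,\xi)$ with $f\colon a\to b$ and $\xi\in Ff(x,y)$. Its 2-cells $(f,\xi)\To(g,\eta)$ are pairs of a 2-cell $\alpha\colon f\To g$ and an object of $F\alpha(x,y)(\xi,\eta)$, and so on.
\end{Con}

\begin{Thm}\label{thm:main}
For every $n\le\omega$ and every $n$-category $B$, the Grothendieck construction is an equivalence
$$\el\colon[B,\Prof_n]\longrightarrow\ProFib(B),$$
natural in $B$, where $\Prof_n$ is the Segal object above. It underlies an equivalence of $(n+1)$-categories. Exact maps correspond to the morphisms whose components at all cells of $B$ are exact. Fibrations correspond to the functors whose values at all cells of $B$ are fibrations, and the exact maps between them are the cartesian functors.
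\end{Thm}
\begin{proof}
Proposition \ref{prop:segal} shows that $\Prof_n$ is a Segal object. By Proposition \ref{prop:basic}(3), the equivalence \eqref{eq:local} restricts to profibrations. The statements about exact maps and fibrations follow from Proposition \ref{prop:fib}, since each exactness or representability condition involves a single cell of $B$.

Products with objects $T\in\C_n$ preserve profibrations and commute with pullback. So the equivalence respects the actions of $\C_n$ on its two sides. The functor $T\mapsto\Map_B(T\times X,Y)$ is representable, because $\C_n$ is cartesian closed. These actions therefore define enrichments in $\C_n$ \cite{GHa, heine}, and the equivalence is enriched.
\end{proof}

\begin{Rk}
For bicategories this is a triequivalence. The theorems of \cite{buckley, AS, nuiten, loubaton, GHe} describe its restriction to fibrations and cartesian functors, where the representable profunctors may be replaced by functors. We have not given a new proof of that last identification.
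\end{Rk}

\subsection{Examples}

\begin{Ex}[Dimension one]\label{ex:one}
For $n=1$ conditions (P2) and (P3) are empty. By Theorem \ref{thm:conduche} the profibrations are the exponentiable functors, and $\Prof_1$ gives the flagged category of correspondences of \cite{AF}.
\end{Ex}

\begin{Ex}[Locally fibred functors]
Suppose that the homs of $P$ are fibrations and that composition preserves cartesian cells. By Proposition \ref{prop:fib}, $P$ is a profibration exactly when it satisfies (P1). This includes every functor to $[1]$. By the Yoneda formula it also includes the case where 1-cells have \emph{co}cartesian lifts.
\end{Ex}

\begin{Ex}[Suspensions]\label{ex:susp}
By Proposition \ref{prop:regular}, $\Sigma Q$ is a profibration if and only if $Q$ is one. Take $Q$ to be the inclusion $\{0\}\sqcup\{1\}\to[1]$. We obtain a profibration over $D_2$ in which the non-trivial 2-cell has no lift at all.
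\end{Ex}

\begin{Ex}\label{ex:bad}
Let $n\ge2$. Define a module $M$ from $[1]$ to $1$, over $[1]$, by the inclusion $M(1)=\{1\}\subseteq[1]=M(0)$. Its collage $R\to D_2$ is exponentiable but is not a profibration. It becomes a fibration when 2-cells are reversed.
\end{Ex}
\begin{proof}
The inclusion $\{1\}\to[1]$ is not exact over $[1]$, because its map $\beta$ at $0\to1$ is $\emptyset\to1$. So $M$ is not regular. Reversing 2-cells replaces this inclusion by $\{0\}\to[1]$, which is a cartesian functor between fibrations over $[1]$. The two fibres of the reversed module are the two representable presheaves on $[1]$. So its collage is a fibration by Propositions \ref{prop:regular} and \ref{prop:fib}. Reversal is an automorphism of $\C_n$, so $R\to D_2$ is exponentiable by Corollary \ref{cor:exp}.
\end{proof}

\section{Maximality}

We show that Theorem \ref{thm:main} cannot be extended to a larger class of functors, and we determine the dimensions in which profibrations form the largest class.

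\subsection{Classes that admit a Grothendieck construction}

All classes of functors are assumed to be stable under pullback. For such a class $\F$ we write $\F(B)$ for the full subcategory of $\C_n/B$ on its members.

\begin{Defn}
The class $\F$ \emph{admits a Grothendieck construction} if there is a Segal object $\K$ with equivalences $[B,\K]\simeq\F(B)$, natural in $B$. It is \emph{closed under pasting} if its members are exponentiable, and every compatible family of members over the generating cells of an object $\theta\in\Theta_n$ is the restriction of a member over $\theta$.
\end{Defn}

\begin{Prop}\label{prop:pasting}
A class that contains the fibrations and admits a Grothendieck construction is closed under pasting. A local class that is closed under pasting admits a Grothendieck construction.
\end{Prop}
\begin{proof}
In the first case $\theta\mapsto\F(\theta)$ is a Segal object. The projections $Z\times\theta\to\theta$ are fibrations, so for $X\in\F(\theta)$ we have
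$$\Map(X,Z)\simeq\Map_\theta(X,Z\times\theta)\simeq\lim_c\Map_c(X_c,Z\times c)\simeq\lim_c\Map(X_c,Z).$$
Thus $X\simeq\colim_cX_c$. Taking $\theta=D_i\sqcup_{D_k}D_j$ gives condition (4) of Theorem \ref{thm:conduche} for every member of $\F$. Compatible families extend by the Segal condition.

In the second case the Segal maps are essentially surjective by assumption, and fully faithful as in Proposition \ref{prop:segal}. Now apply \eqref{eq:local}.
\end{proof}

\begin{Rk}\label{rk:flagged}
One may instead ask, as in \cite{AF}, for a class of exponentiable functors such that the core of $\F(B)$ is naturally the space of functors from $B$ to a flagged $(\infty,n)$-category. Such a class is also closed under pasting. Theorem \ref{thm:max} uses only that property, so it covers both formulations.
\end{Rk}

Suppose that $\F$ is closed under pasting. Each member over $\theta$ is the colimit of its restrictions to generating cells. Hence, if $X'\in\F(\theta')$ and $X''\in\F(\theta'')$ share the fibre $J$, then $X'\sqcup_JX''\in\F(\theta'\vee\theta'')$.

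\subsection{Cylinders and the maximality theorem}

We detect exactness by pasting with fibrations over $D_2$.

\begin{Con}[Cylinders]\label{con:cyl}
For a functor $F\colon X\to Y$ put $\Cyl(F)=Y\sqcup_{X\times\{0\}}(X\times[1])$. By Proposition \ref{prop:collage}(3) this is the collage of $Y(-,F-)$. It is a fibration over $[1]$, whose cartesian 1-cells over $0\to1$ are given by equivalences $y\simeq Fx$. If $F$ is a map over $U$, then $\Cyl(F)$ lies over $U\times[1]$.

Now let $n\ge2$, and let $\nu\colon g\To g'\colon A'\to A$ be a natural transformation between functors of $n$-categories. Form the module over $[1]$
$$N_\nu=\Cyl\bigl(A(-,g-)\to A(-,g'-)\bigr).$$
Its values are fibrations, the actions preserve cartesian cells, and its two fibres are representable in the first variable. By Propositions \ref{prop:regular} and \ref{prop:fib}, its collage is a fibration over $D_2$.
\end{Con}

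\begin{Prop}\label{prop:cyl}
Let $F\colon X\to Y$ be a map over $U$. If $\Cyl(F)\to U\times[1]$ is a profibration then $F$ is exact.
\end{Prop}
\begin{proof}
Let $u\colon k\to k'$ be a 1-cell of $U$. The map $\kappa$ for $(k,0)\to(k,1)\to(k',1)$ has components
$$Y_k(y,F-)\otimes_{X_k}X_u(-,x')\longrightarrow Y_u(y,Fx').$$
This is $\beta_u$, which is therefore an equivalence by (P1). The hom $F_{xx'}\colon X(x,x')\to Y(Fx,Fx')$ is precomposition in $\Cyl(F)$ with the cartesian 1-cell $Fx\to x$. It is exact by (P3).
\end{proof}

\begin{Prop}\label{prop:step}
Suppose that $\F$ contains the fibrations and is closed under pasting. Suppose that the homs of every member of $\F$ with base in $\Theta_d$ are profibrations. Then every member of $\F$ with base in $\Theta_d$ is a profibration.
\end{Prop}
\begin{proof}
Let $P\colon E\to\theta$ be such a member. It satisfies (P2) by assumption and (P1) by Theorem \ref{thm:conduche}. We claim that for $a\le b$ the module $E(-,-)$ from $E_a$ to $E_b$, over $\theta(a,b)$, is regular. If $d\le1$ then $\theta(a,b)=1$ and the claim is trivial, so let $d\ge2$. By locality it suffices to treat $M=E_u$ for $u\colon U\to\theta(a,b)$ with $U\in\Theta_{d-1}$. The collage of $M$ belongs to $\F$.

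Regard a 1-cell $h\colon y\to y'$ of $E_b$ as a transformation between functors $1\to E_b$. Paste the collages of $M$ and $N_h$ to obtain a member of $\F$ over $\Sigma U\vee D_2\in\Theta_d$. By \eqref{eq:wedge}, one of its homs is
$$M(x,-)\otimes_{E_b}N_h\simeq\Cyl\bigl(h_*\colon M(x,y)\to M(x,y')\bigr),$$
lying over $U\times[1]$. Here we have used the Yoneda formula and the fact that the tensor product preserves pushouts and products with $[1]$. This hom is a profibration by hypothesis, so $h_*$ is exact by Proposition \ref{prop:cyl}.

Now let $h\colon x'\to x$ be a 1-cell of $E_a$. Choose a small full sub-$n$-category $A$ of $\C_{n-1}$ that contains $1$ and the values of $E_a(x,-)$ and $E_a(x',-)$. Then $h$ gives a transformation $\nu$ between these two functors $E_a\to A$, and
$$N_\nu(1,-)=\Cyl\bigl(E_a(x,-)\to E_a(x',-)\bigr).$$
Pasting over $D_2\vee\Sigma U$ gives a member of $\F$ with the hom
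$$N_\nu(1,-)\otimes_{E_a}M(-,y)\simeq\Cyl\bigl(h^*\colon M(x,y)\to M(x',y)\bigr).$$
So $h^*$ is exact as well, and the claim is proved.

By Proposition \ref{prop:tensor}(1), the map $E(x,y)\times E(y,z)\to E(x,-)\otimes_{E_b}E(-,z)$ is exact for $y\in E_b$. Since $P$ is exponentiable, $\kappa$ identifies its codomain with the pullback of $E(x,z)$ along composition in $\theta$. This is (P3).
\end{proof}

\begin{Thm}\label{thm:max}
Let $\F$ be a class of functors of $n$-categories that admits a Grothendieck construction, or is closed under pasting.
\begin{enumerate}
\item If $\F$ contains the profibrations, then it is the class of profibrations.
\item If $n\le2$ and $\F$ contains the fibrations, then every member of $\F$ is a profibration.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition \ref{prop:pasting} we may assume that $\F$ is closed under pasting. By locality it suffices to consider members with base in $\Theta_d$ for some finite $d$. In (2), the homs of members are exponentiable by Theorem \ref{thm:conduche}, so they are profibrations by Example \ref{ex:one}. Then Proposition \ref{prop:step} applies.

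We prove (1) by induction on $d$, for all $n$ and $\F$ at once. The case $d=0$ is trivial. Let $\Omega\F$ be the class of functors $Q$ of $(n-1)$-categories with $\Sigma Q\in\F$. It is stable under pullback, and it contains the profibrations by Example \ref{ex:susp}. Its members are homs of exponentiable functors, so they are exponentiable. A compatible family in $\Omega\F$ over the generating cells of $U$ suspends to a compatible family in $\F$ over those of $\Sigma U$. This extends to a member of $\F$ over $\Sigma U$, which has terminal fibres and so is a suspension. Thus $\Omega\F$ is closed under pasting.

Let $E\to\theta$ be a member of $\F$ with $\theta\in\Theta_d$. Take $x\in E_a$, $y\in E_b$ and $u\colon U\to\theta(a,b)$ with $U\in\Theta_{d-1}$. All functors to $[1]$ are profibrations, so they lie in $\F$. We may therefore paste the collages of $E_a(x,-)$, $E_u$ and $E_b(-,y)$ to obtain a member of $\F$ over $[1]\vee\Sigma U\vee[1]$. Pull it back to the copy of $\Sigma U$ spanned by the two outer objects. By \eqref{eq:wedge} and the Yoneda formulas, the result is the suspension of $E_u(x,y)\to U$. So this functor lies in $\Omega\F$, and it is a profibration by induction. By locality the homs of $E\to\theta$ are profibrations. Proposition \ref{prop:step} completes the induction.
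\end{proof}

\begin{Cor}
For $n\ge2$, no flagged $(\infty,n)$-category classifies the exponentiable functors of $n$-categories.
\end{Cor}
\begin{proof}
This class strictly contains the profibrations, by Corollary \ref{cor:exp} and Example \ref{ex:bad}. Apply Remark \ref{rk:flagged} and Theorem \ref{thm:max}(1).
\end{proof}

\begin{Rk}
Hermida's definition \cite{hermida} does not require cartesian 2-cells to be closed under post-composition. Buckley observed that this closure is needed when the target is $\mathrm{Bicat}$. By Theorem \ref{thm:max}(2) and Proposition \ref{prop:fib}, no other target removes the need for it. Similarly, by Example \ref{ex:bad}, no single Grothendieck construction covers both the fibrations of bicategories and their duals under reversal of 2-cells.
\end{Rk}

\begin{Rk}[Classes closed under homs]
Part (2) has the following form in all dimensions. Suppose we have a class $\F_m$ of functors of $m$-categories for each $m\le n$, or a single class when $n=\omega$. Suppose that each class contains the fibrations and is closed under pasting, and that the homs of members of $\F_m$ lie in $\F_{m-1}$. Then all their members are profibrations. This follows from Proposition \ref{prop:step} and locality, by induction on $d$. We show next that the condition on homs cannot be omitted.
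\end{Rk}

\subsection{Dimensions three and above}

Let $3\le n\le\omega$, so that we are in the homotopical setting. A \emph{cube} is a category $[1]^k$ with $k\ge0$. Let $\Q$ be the class of profibrations whose fibres are terminal and whose homs are fibrations with cubes as fibres. It is a local class.

\begin{Prop}\label{prop:Q}
The space of members of $\Q$ over $K$ is naturally the space of functors from $K$ to an $n$-category. Each $Q\colon E\to K$ in $\Q$ is the localisation of $E$ at the 2-cells that lie over identities.
\end{Prop}
\begin{proof}
Let $\mathbb Q(\theta)$ be the space of members over $\theta$. Then $\mathbb Q(1)$ is contractible, and $\mathbb Q(\Sigma U)$ is the space of fibrations over $U$ with cubes as fibres. The latter is represented by a full subcategory of the $(n-1)$-category that classifies fibrations. So $\mathbb Q$ is local for all suspended generators. Pasting over a terminal fibre forms products of homs, so Proposition \ref{prop:wedge} shows that $\mathbb Q$ is local for the maps of type (a). Finally $\mathbb Q$ is complete: the only cube that is invertible under product is $1$, and its space of automorphisms is contractible. The first claim now follows from \eqref{eq:local}.

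By \eqref{eq:local} and exponentiability, $Q$ is an iterated colimit of its pullbacks to cells. So it suffices to prove the second claim over a cell. After removing one suspension, we must show that a fibration $T\to U$ over a cell, with cubes as fibres, is the localisation at the 1-cells of its fibres. This is clear for $U=1$.

Let $U=\Sigma W$, and let $M$ be the module of $T$. By Proposition \ref{prop:collage}(3) and its dual, the localisation is
$$1\sqcup_{T_0}T\sqcup_{T_1}1\simeq\Sigma(1\otimes_{T_0}M\otimes_{T_1}1).$$
The projections $M(x,y)\to W$ are cartesian functors to the identity fibration, and each $M_w(-,y)$ is representable. So $1\otimes_{T_0}M(-,y)\to W$ is an equivalence by Proposition \ref{prop:tensor}(2). The presheaf $1$ on the cube $T_1$ is representable, so the second tensor product is again $W$.
\end{proof}

\begin{Con}[Thickened fibrations]
Let $\Q^\dagger$ be obtained from $\Q$ by reversing 3-cells. Its members are exponentiable, and Proposition \ref{prop:Q} holds for it by duality. A \emph{thickening} of $P\colon E\to B$ is a factorisation
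$$E\xrightarrow{\ Q\ }E'\xrightarrow{\ P'\ }B$$
in which $P'$ is a fibration, $Q\in\Q^\dagger$, and $Q$ is an equivalence over each object of $B$. Thickenings are stable under pullback. Let $\mathscr T$ be the class of functors whose pullback to every $\theta\to B$ has a thickening.
\end{Con}

\begin{Prop}\label{prop:unique}
The space of thickenings of a functor $P$ is empty or contractible.
\end{Prop}
\begin{proof}
By Proposition \ref{prop:Q}, $Q$ is the localisation of $E$ at those 1-cells of the various $E_f(x,y)$ that it inverts. It suffices to show that this collection depends only on $P$.

Let $f\colon a\to b$, and identify $E_a$ with $E'_a$. Choose a $P'$-cartesian lift $\bar f\colon x_0\to y$, and let the cube $T$ be the fibre of $Q_{x_0y}$ over $\bar f$. Composition gives a map of presheaves
$$E_a(-,x_0)\times T\longrightarrow E_f(-,y)$$
over $E_a(-,x_0)\simeq E'_f(-,y)$. It is an equivalence by the duals of (P3) and (P1) for $Q$ and the dual of Proposition \ref{prop:conservative}. Under this equivalence $Q$ becomes the first projection.

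A second thickening therefore gives an equivalence $E_a(-,x_0)\times T\simeq E_a(-,x_1)\times T'$. By the Yoneda lemma it has the form $(g,s)\mapsto(\epsilon(s)g,\,t(s))$, for functors $\epsilon\colon T\to E_a(x_0,x_1)$ and $t\colon T\to T'$. Its inverse has the same form. Hence $t$ is an equivalence, and there is $\delta\colon T\to E_a(x_1,x_0)$ with $\delta(s)\epsilon(s)\simeq1$ and $\epsilon(s)\delta(s)\simeq1$ naturally in $s$.

For a 1-cell $\sigma$ of $T$, the horizontal composite of $\delta(\sigma)$ and $\epsilon(\sigma)$ is thus invertible. The interchange law factors this composite in two ways. Since every $\delta(s)$ is an equivalence, the two factorisations give $\epsilon(\sigma)$ a left and a right inverse. So $\epsilon$ inverts all 1-cells of $T$. It follows that the two first projections invert the same 1-cells.
\end{proof}

\begin{Thm}\label{thm:nolargest}
Let $n\ge3$. The class $\mathscr T$ contains the fibrations, admits a Grothendieck construction, and contains a functor that is not a profibration. Consequently there is no largest class that contains the fibrations and admits a Grothendieck construction.
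\end{Thm}
\begin{proof}
Taking $Q$ to be an identity shows that $\mathscr T$ contains the fibrations. The class is local by definition. Its members are exponentiable, because exponentiability is local and closed under composition.

Consider a compatible family of members $E_c$ over the generating cells of $\theta$. By Proposition \ref{prop:unique} it lifts to a compatible family of thickenings $E_c\to E'_c\to c$. Fibrations are classified by an $n$-category, so the $E'_c$ are the restrictions of a fibration $E'\to\theta$. By exponentiability, $E'\simeq\colim_cE'_c$. The class $\Q^\dagger$ is also classified by an $n$-category, so the functors $E_c\to E'_c$ are the restrictions of a member $E\to E'$ of $\Q^\dagger$. Then $E\to E'\to\theta$ is a thickening that extends the family. Thus $\mathscr T$ is closed under pasting, and it admits a Grothendieck construction by Proposition \ref{prop:pasting}.

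Regard $R\to D_2$ of Example \ref{ex:bad} as a functor of $(n-1)$-categories. Its fibres are cubes, and it becomes a fibration when 2-cells are reversed. So $\Sigma R\to D_3$ lies in $\Q^\dagger$, and it lies in $\mathscr T$ by taking $P'$ to be an identity. It is not a profibration, by Example \ref{ex:susp}. A largest class would contain both $\mathscr T$ and the profibrations, contradicting Theorem \ref{thm:max}(1).
\end{proof}

\end{document}
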